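# Optimal rate and fluctuations in the Stefan limit of the facilitated exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondel, Erignoux and Simon proved laws of large numbers for the density and for the phase boundaries of the symmetric facilitated exclusion process. We show that the density converges at the optimal rate $N^{-1/2}$, with Gaussian tails, from arbitrary initial configurations of positive density. We identify the non-equilibrium fluctuations of the density, including when frozen and active phases coexist. We also prove a functional central limit theorem for the phase boundaries. The proofs rest on an exact representation of the process as a randomly forced obstacle problem.

## 1. Introduction and results

The facilitated exclusion process (FEP) on $\mathbb Z/N\mathbb Z$, in diffusive time, performs each transition $110\to101$ and $011\to101$ at rate $N^2$. Let $\rho^N_t(x)=\eta_j(t)$ for $x\in(\frac{j-1}N,\frac jN]$ be its density profile on $\mathbb T=\mathbb R/\mathbb Z$. The hydrodynamic equation is the Stefan problem
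$$\partial_t\rho=\partial_x^2\big(2-1/\rho\big)^+ .\tag{1}$$
It has a unique weak solution for each measurable $\rho_0:\mathbb T\to[0,1]$ [U, BES].

### Previous results

Blondel, Erignoux and Simon [BES], extending the supercritical result of [BESS], proved that $\rho^N_t\to\rho_t$ weakly in probability. For smooth profiles crossing $1/2$ transversally, they also proved that the microscopic phase boundaries converge to those of (1). Neither statement has a rate.

Later work gave a proof by mapping that also covers asymmetric dynamics [ESZ], open boundaries [DES], and estimates of transience and mixing times [AC, EM, BEKL]. Gaussian fluctuations are known for the stationary supercritical process [EZ].

Rates and non-equilibrium fluctuations are known for non-degenerate systems [MMM, JM, LS]. For instance, [LS] assumes strictly positive jump rates, product invariant measures and a smooth hydrodynamic solution. All three assumptions fail here. Fluctuations of a free boundary were recently obtained for a different system, Brownian particles approximating the supercooled Stefan problem [BFH].

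To my knowledge, no convergence rate, non-equilibrium fluctuation theorem around (1), or limit law for the phase boundaries was known for the symmetric FEP. We prove all three.

### The rate

Put $\|\nu\|_*=\sup_{x\le x'\le x+1}\big|\int_x^{x'}\nu\big|$.

**Theorem 1.** Given $T,m_0>0$, there are $C,c>0$ such that for every $N$, every initial configuration with at least $m_0N$ particles, every measurable $\rho_0:\mathbb T\to[0,1]$ and every $\lambda>0$,
$$\mathbb P\Big(\sup_{t\le T}\|\rho^N_t-\rho_t\|_*>\|\rho^N_0-\rho_0\|_*+\frac{\lambda}{\sqrt N}\Big)\le Ce^{-c\lambda^2}.$$

For $\rho_0\not\equiv0$ this contains the hydrodynamic limit of [BES], which is not used in the proof.

### Density fluctuations

We use mass coordinates. Suppose $m=\int\rho_0>0$. Let $F(t,\cdot)$ be the primitive of $\rho_t$ on $\mathbb R$, normalised so that $F(0,0)=0$ and $\int_0^1F(t,x)\,dx$ is constant in time. Let $\chi(t,\cdot)$ be its left-continuous inverse, and set
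$$h(t,a)=2a-\chi(t,a).$$
We write $F_0,\chi_0,h_0$ for the values at time $0$. Extend the particle configuration periodically, and label the positions $X_k(t)$, $k\in\mathbb Z$, increasingly, with $X_0(0)\le0<X_1(0)$.

Let $\beta$ be Brownian motion with generator $\partial_a^2$, kernel $p_t$ and semigroup $P_t$. Put $q_t=\int_0^tp_s'\,ds$. Given $(t,a)$, write $\omega_s=(t-s,a+\beta_s)$, and let $E$ denote expectation over $\beta$ only. For continuous $f$ of at most linear growth with $f(0,\cdot)=0$, define
$$\Gamma f(t,a)=\sup_{\tau\le t}E\big[f(t,a)-f(\omega_\tau)\big],$$
where $\tau$ ranges over stopping times. Set
$$f_0(t,\cdot)=q_t*h_0,\qquad w=\Gamma f_0,\qquad u=\partial_tw,\qquad D=\{w>0\}.$$
Lemma 4 shows that $D$ is the active phase, and that $u=2-1/\rho_t(\chi)$ there.

Let $\mathcal W$ be space-time white noise. For a kernel $\phi(s,b)$, let $\phi^\circ(s,b)=\sum_n\phi(s,b+nm)$ and
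$$\mathsf I(\phi)=\int_0^T\!\!\int_0^m\phi^\circ\sqrt{2u(1-u)}\;\mathcal W(ds\,db).$$
Define Gaussian fields $\mathsf B,\mathsf y,\mathsf Z$ at $(t,a)$ by applying $\mathsf I$ to the respective kernels
$$1_{s\le t}1_{[0,a]}(b),\qquad 1_{s\le t}\,q_{t-s}(a-b),\qquad 1_{s\le t}\,p_{t-s}(a-b),\tag{2}$$
with $1_{[0,a]}=-1_{[a,0]}$ for $a<0$. We make the following assumption.

**(A)** $\operatorname{ess\,inf}\rho_0>0$, and $G^N(x)=\sqrt N\int_0^x(\rho_0^N-\rho_0)$ converges in law in $C[0,1]$ to some $G$.

Extend $G$ by $G(x+1)=G(x)+G(1)$, and take it independent of $\mathcal W$. The convergence in (A) holds for *Bernoulli data*: independent occupations whose means are the cell averages of $\rho_0$, or $\rho_0(j/N)$ if $\rho_0$ is Lipschitz. Then $G$ is centred Gaussian with independent increments and variance $\int_0^x\rho_0(1-\rho_0)$. Define
$$\zeta_0=(G/\rho_0)\circ\chi_0,\qquad f=q_t*\zeta_0+\mathsf y,\qquad v=\lim_{\varepsilon\downarrow0}\frac{\Gamma(f_0+\varepsilon f)-\Gamma f_0}{\varepsilon},\qquad \zeta=\zeta_0+\partial_a(v+\mathsf B).$$
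The limit exists by convexity. The proof shows that $\zeta$ is a locally bounded function, continuous in $D$.

**Theorem 2.** Assume (A). The following limits hold jointly in law.

(a) For any finite family of $\varphi\in C^1(\mathbb T)$, uniformly in $t\in[0,T]$,
$$\sqrt N\int_{\mathbb T}\varphi\,(\rho_t^N-\rho_t)\ \Longrightarrow\ G(1)\,\varphi(\chi(t,0))-\int_0^m\varphi'(\chi(t,a))\,\zeta(t,a)\,da .$$

(b) Locally uniformly in $D$, $\ \sqrt N\big(X_{\lceil aN\rceil}(t)/N-\chi(t,a)\big)\Longrightarrow-\zeta(t,a)$.

If $\{\rho_0=1/2\}$ has measure zero, and $\tau_D$ is the exit time of $\omega$ from $D$, then
$$v(t,a)=f(t,a)-Ef(\omega_{\tau_D}).\tag{3}$$
In that case the limits are linear in $(G,\mathcal W)$, and they are Gaussian whenever $G$ is.

For the initial configuration $110110\dots$ and $\rho_0\equiv2/3$, we have $\|\rho^N_0-\rho_0\|_*\le1/N$ and $\zeta=\mathsf Z\ne0$. So the rate in Theorem 1 is optimal. For $\rho_0\equiv1/2$ we get $v=\Gamma f$, a nonlinear functional of the initial noise.

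### The phase boundaries

Suppose that

**(B)** $\rho_0$ is continuous, $0<\rho_0<1/2$ on $(0,x_*)$, and $\rho_0>1/2$ on $(x_*,1)$.

Up to a merging time $t_*\in(0,\infty]$, the frozen phase is an interval $[\gamma_-(t),\gamma_+(t)]$; see Section 7. Fix $x_c\in(x_*,1)$. Let $\gamma^N_-(t)$ and $\gamma^N_+(t)$ be the smallest and largest $j/N\in[x_c-1,x_c)$ with $\eta_j(t)=\eta_{j+1}(t)=0$, or $0$ if there is none. When the configuration is two-phased in the sense of [BES], with $x_c$ in the ergodic part, these are the fronts of [BES] up to $O(1/N)$.

**Theorem 3.** Assume (A) and (B). For $0<t<t_*$, the field $\zeta$ has limits $\zeta_\pm(t)$ at the two boundaries of $D$, taken from inside $D$, and these are continuous in $t$. Jointly with Theorem 2, and locally uniformly on $(0,t_*)$,
$$\sqrt N\big(\gamma^N_\pm(t)-\gamma_\pm(t)\big)\ \Longrightarrow\ \frac{2G(\gamma_\pm(t))-\zeta_\pm(t)}{1-2\rho_0(\gamma_\pm(t))}.$$
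For Bernoulli data the limit is a continuous centred Gaussian process. If in addition $\rho_0\in C^1$ and $\rho_0<1$, its variance is positive at every $t\in(0,t_*)$.

### Method

We use the gap variables of [AC, EM], known as the SSEP with traps. Integrating a Stefan problem in time to obtain an obstacle problem goes back to Duvaut [D]; its particle analogue is the odometer, as in [LP]. Sup-norm stability and directional differentiability of obstacle problems are classical ideas [NP, M].

These tools alone lose one spatial derivative. We recover it by a coupling argument (Lemma 7), combined with an estimate showing that the odometer dominates its own noise (Lemma 6(iii)).

Throughout, $\mathcal L=\partial_t-\partial_a^2$. A continuous function $g$ is caloric, subcaloric or supercaloric if $\mathcal Lg=0$, $\le0$ or $\ge0$ in distributions.

## 2. The limit equation

We use two facts. The first follows from the definition of $\Gamma$. The second is the classical characterisation of the value function in optimal stopping [PS, Chapter I].

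**(O1)** $\Gamma$ is convex, and $|\Gamma f-\Gamma \tilde f|(t,a)\le2E\sup_{s\le t}|f-\tilde f|(\omega_s)$.

**(O2)** If $f$ is periodic in $a$, then $\Gamma f$ is the unique continuous periodic $w\ge0$ with $w(0,\cdot)=0$ such that $w-f$ is supercaloric everywhere and caloric in $\{w>0\}$. The hitting time of $\{w=0\}$ is optimal.

With $U_0(a)=\int_0^ah_0$, the function $f_0=P_tU_0-U_0$ is periodic, and
$$U_0(a)+w(t,a)=\sup_{\tau\le t}EU_0(a+\beta_\tau).\tag{4}$$

**Lemma 4.** Solutions of (1) have the following properties, with $m>0$ in (b)–(d).

(a) $\|\rho_t-\tilde\rho_t\|_*\le\|\rho_0-\tilde\rho_0\|_*$, and $\rho_t\ge\operatorname{ess\,inf}\rho_0$.

(b) $h=h_0+\partial_aw$.

(c) For $t<t'$, we have $0\le w(t',a)-w(t,a)\le t'-t$. If $w(t',b)=0$, this increment is also at most $(t'-t)|a-b|/\sqrt t$.

(d) In $D$, the function $u=\partial_ah$ is caloric and positive. Outside $D$, $u=0$ a.e.

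*Proof.* Part (a) is trivial if one profile vanishes identically. Otherwise, replace $\xi^+$ in (1) by $\theta_\varepsilon(\xi)=\varepsilon\log(1+e^{\xi/\varepsilon})$, and replace $\rho_0$ by $P_\varepsilon\rho_0>0$. The resulting solutions are smooth, and satisfy the maximum principle and $L^1$ contraction. Contraction gives a uniform spatial $L^1$ modulus, and the equation gives weak equicontinuity in time. So the solutions are precompact in $C([0,T];L^1)$, and by uniqueness they converge to $\rho$.

(a) For two smooth solutions, $A(t,x,x')=\int_x^{x'}(\rho^\varepsilon_t-\tilde\rho^\varepsilon_t)$ solves
$$\partial_tA=\partial_x\big(k(t,x)\partial_xA\big)+\partial_{x'}\big(k(t,x')\partial_{x'}A\big)$$
with $k$ smooth and positive. Its boundary values on the strip $x\le x'\le x+1$ are constant in time. Apply the maximum principle and let $\varepsilon\to0$.

(b) In mass coordinates the regularised equation is $\partial_th^\varepsilon=\partial_a\theta_\varepsilon(\partial_ah^\varepsilon)$. Hence
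$$U^\varepsilon=\int_0^ah_0^\varepsilon+\int_0^t\theta_\varepsilon(\partial_ah^\varepsilon)\,ds$$
satisfies $\partial_aU^\varepsilon=h^\varepsilon$ and $\partial_tU^\varepsilon=\theta_\varepsilon(\partial_a^2U^\varepsilon)$. It is supercaloric and increasing in time, so $U^\varepsilon(t,a)\ge\sup_{\tau\le t}EU_0^\varepsilon(a+\beta_\tau)$.

For the reverse bound, put $k=\theta_\varepsilon'(\partial_a^2U^\varepsilon)\in(0,1)$. Convexity gives $\partial_tU^\varepsilon-k\,\partial_a^2U^\varepsilon\le\theta_\varepsilon(0)\le\varepsilon$. The diffusion with generator $k(t-s,\cdot)\partial_a^2$ is a time-changed Brownian motion, whose clock at time $t$ is at most $t$. Itô's formula therefore gives the reverse bound up to $\varepsilon t$. Let $\varepsilon\to0$ and use (4).

(c) Monotonicity follows from (4). Since $\rho_0\le1$, we have $U_0''\le1$, so $U_0(a+\beta_s)-s$ is a supermartingale. Let $\tau$ be the optimal hitting time for $(t',a)$. Comparison with $\tau\wedge t$ bounds the increment by $(t'-t)P(\tau>t)$. If $w(t',b)=0$, then $\tau$ is at most the hitting time of $b$, so $P(\tau>t)\le|a-b|/\sqrt t$.

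(d) By (O2), $U_0+w$ is caloric in $D$. So $u=\partial_ah$ there, and $u$ is caloric. Each $(t,a)\in D$ is joined by a vertical segment in $D$ to an earlier point where $u>0$. The strong maximum principle gives $u(t,a)>0$. The last assertion follows from (c). ∎

## 3. An exact obstacle problem for the particle system

Let $K\ge m_0N$ be the number of particles, and $m_N=K/N$. We may assume that $N$ is large. Put
$$\xi_k=2-(X_{k+1}-X_k)\le1,\qquad \sigma_k=\xi_k^+\in\{0,1\}.$$
Particle $k$ jumps right at rate $N^2\sigma_{k-1}(1-\sigma_k)$, and left at rate $N^2\sigma_k(1-\sigma_{k-1})$. Therefore
$$M_k(t)=X_k(0)-X_k(t)-N^2\int_0^t(\sigma_k-\sigma_{k-1})\,ds$$
is a martingale with jumps $\pm1$ and $\langle M_k\rangle_t=N^2\int_0^t(\sigma_k-\sigma_{k-1})^2ds$. The martingales $M_1,\dots,M_K$ have no common jumps.

Call $k/N$ a *trap* if $\xi_k<0$. The variable $\xi_k$ can decrease only from $1$ to $0$. Hence
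$$\text{a trap at time }t\text{ is a trap throughout }[0,t],\qquad\text{and}\qquad \xi_k(t)\ge\xi_k(0)-1.\tag{5}$$

For $a\in(\frac{k-1}N,\frac kN]$, define
$$\chi^N(t,a)=a+\frac{X_k(t)-k}N,\qquad h^N=2a-\chi^N,\qquad M(t,a)=\frac{M_k(t)}N.$$
The continuous inverse $F^N(t,\cdot)$ of $\chi^N(t,\cdot)$ is a primitive of $\rho^N_t$, and $F^N(0,0)=0$.

The *odometer* $w^N$ is the linear interpolation of $w^N(t,k/N)=\int_0^t\sigma_k\,ds$. It is nondecreasing in time, and
$$h^N=h_0^N+\partial_aw^N+M.\tag{6}$$
Write $I(\phi)=\iint\phi(s,b)\,M(ds,b)\,db$. Define $B,y,Z$ by applying $I$ to the three kernels in (2). These are pathwise Stieltjes integrals, and
$$\partial_aB=M,\qquad \mathcal Ly=\partial_aM,\qquad \partial_a(y+B)=Z.\tag{7}$$

**Lemma 5.** Let $f_0^N=q_t*h_0^N$. Then $w^N=\Gamma(f_0^N+y+r)$, where $\|r\|_\infty\le CN^{-2}\log N$ deterministically.

*Proof.* Let $\Lambda_k(a)=(1-|Na-k|)^+$. Then
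$$\partial_tw^N=1+\sum_k(\sigma_k-1)\Lambda_k,\qquad \partial_ah^N=1+\frac1N\sum_k(\xi_k-1)\delta_{k/N}.$$
By (6), $\mathcal Lw^N=\partial_ah_0^N+\partial_aM+e+\mu^N$, where
$$e=\sum_k(\sigma_k-1)\Big(\Lambda_k-\frac1N\delta_{k/N}\Big),\qquad \mu^N=\frac1N\sum_k\xi_k^-\,\delta_{k/N}.$$
By (5), the nonnegative measure $\mu^N$ is carried by $\{w^N=0\}$. So (O2) gives the representation with $r=\int_0^tP_{t-s}e_s\,ds$.

Each $\Lambda_k-N^{-1}\delta_{k/N}$ is the second derivative of a function bounded by $N^{-2}$ and supported in $[\frac{k-1}N,\frac{k+1}N]$. Thus $\|P_se\|_\infty\le C/(N^2s)$. For $s\le N^{-2}$ we use instead $\|P_se\|_\infty\le C/(N\sqrt s)$. Integration in $s$ finishes the proof. ∎

## 4. Estimates on the noise

**Lemma 6.** Let $1\le\lambda\le\sqrt N$ and $\delta=\lambda/\sqrt N$. With probability at least $1-Ce^{-c\lambda^2}$, the following hold for all $s,t\le T$.

(i) $|Z(t,a)|+|B(t,a)|\le C\delta$ for $a\in[0,1]$.

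(ii) $|y(t,a)-y(s,a)|\le C\delta\,(|t-s|^{2/3}+1/N)$ for all $a$.

(iii) $|B(t,a)-B(t,b)|\le w^N(t,a)+w^N(t,b)+C\delta\,(|a-b|+1/N)$ whenever $|a-b|\le m_N/2$.

Moreover, $\sqrt N(B,y,Z)$ is asymptotically equicontinuous in probability on compact sets.

*Proof of (i), (ii) and equicontinuity.* Let $\|\phi\|$ be the $L^2([0,T]\times[0,m_N])$ norm of the $m_N$-periodisation of $\phi$. The martingale defining $I(\phi)$ has predictable variation at most $\|\phi\|^2/N$. If its jumps are at most $C/N$, Bernstein's inequality gives
$$\mathbb P\big(|I(\phi)|>C\|\phi\|\sqrt{R/N}+CR/N\big)\le2e^{-R}.\tag{8}$$

The Fourier multipliers of $p_t$ and $q_t$ are $e^{-t\nu^2}$ and $i(1-e^{-t\nu^2})/\nu$. By Parseval's identity, the increments in $\|\cdot\|$ of the kernels of $B,y,Z$ are bounded by constant multiples of
$$|t-t'|^{1/2}+|a-a'|^{1/2},\qquad |t-t'|^{3/4}+|a-a'|^{1/2},\qquad |t-t'|^{1/4}+|a-a'|^{1/2},$$
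respectively. Let $\Xi(z)=I(\phi_z)$ be one of $B$, $Z$ or
$$\Upsilon(s,t,a)=\frac{y(t,a)-y(s,a)}{|t-s|^{2/3}+1/N},$$
with $a\in[0,1]$. In each case the jumps are at most $C/N$. For $\Upsilon$, this holds because $q_t(a)=-\operatorname{sgn}(a)P(\beta_t>|a|)$ has bounded periodisation.

In each case we also have $\|\phi_z-\phi_{z'}\|\le C\varepsilon^{1/48}$, where $\varepsilon=|z-z'|$. To see this for $\Upsilon$, note that if $|t-s|\le\varepsilon^{1/4}$, both kernels have norm at most $C\varepsilon^{1/48}$. Otherwise the denominator at $z$ is at least $\varepsilon^{1/6}$, and the difference is at most $C\varepsilon^{1/3}$.

Next we reduce to a grid. Put $n=\lambda^2+3\log N$. The total jump rate is at most $N^3$. So, outside probability $Ce^{-\lambda^2}$, each interval $[iN^{-3},(i+1)N^{-3}]$ contains at most $n$ jumps. On this event, the last $2N^{-3}$ units of time contribute at most $Cn/N$ to $B$ and $Z$. They contribute at most $Cn/N^2$ to $y$, since $\|q_t\|_1\le C\sqrt t$. At time lags above $N^{-3}$, the kernels are $CN^3$-Lipschitz in $(t,a)$ as elements of $L^1(db)$, and $M$ has total variation in time at most $CnN^2$. Hence $\Xi$ oscillates by at most $Cn/N$ on boxes of side $N^{-10}$.

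Now chain along dyadic grids of levels $j\le C\log N$, using (8) with $R=\lambda^2+3j$. Outside probability $Ce^{-\lambda^2}$, this gives
$$|\Xi(z)-\Xi(z')|\le C\delta|z-z'|^{1/50}+Cn(\log N)/N\quad\text{for all }z,z'.$$
Equicontinuity follows, as do (i) and (ii) for $\lambda\le N^{1/4}$. For larger $\lambda$, use (8) with $R=\lambda^2$ and a union bound over the finest grid.

*Proof of (iii).* Let $J$ be an interval with endpoints in $N^{-1}\mathbb Z$ and length $d\le m_N$. Write $B(t,J)$ for the increment of $B(t,\cdot)$ over $J$, and $W_J(t)=\max_Jw^N(t,\cdot)$. Since $(\sigma_k-\sigma_{k-1})^2\le\sigma_k+\sigma_{k-1}$, the martingale $N^2B(t,J)$ has predictable variation at most $2N^3d\,W_J(t)$. For $0<\theta\le1$, the exponential supermartingale inequality gives, outside probability $2e^{-R}$,
$$|B(t,J)|\le2\theta Nd\,W_J(t)+\frac R{\theta N^2}\quad\text{for all }t.$$

Take lengths $d\le\ell\le2$ of the form $2^i/N$, with $d\le m_N$. For a small constant $c_0$, choose
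$$\kappa=\min(1,\delta/\ell),\qquad \theta=\frac{c_0\kappa\,(d/\ell)^{1/4}}{Nd},\qquad R=c_0\kappa\delta N(\ell/d)^{1/2}.$$
The bound becomes
$$|B(t,J)|\le(d/\ell)^{1/4}\big(2c_0\kappa W_J(t)+\delta\ell\big).\tag{9}$$
Since $\kappa\delta N=\min(\lambda\sqrt N,\lambda^2/\ell)$, we have $R\ge c(\lambda^2+d^{-1/2})$. For each $d$, there are at most $Cd^{-2}$ choices of $\ell$ and of $J=[jd,(j+1)d]\subset[0,2]$. So (9) holds for all these choices outside probability $Ce^{-c\lambda^2}$.

Let $a<b$ be lattice points in $[0,2]$ with $b-a\le m_N$, and choose $\ell$ with $\ell/2<b-a\le\ell$. Let $O$ be the oscillation of $B(t,\cdot)$ on $[a,b]$, and $W=W_{[a,b]}(t)$. Every lattice subinterval is a union of dyadic intervals, at most two of each length. Summing (9), with $c_0$ small enough, gives
$$O\le\kappa W/2+C\delta\ell.$$
By (5) and (6), the function $z\mapsto w^N(t,z)+B(t,z)+z^2/2$ is convex on the lattice. Hence
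$$W\le w^N(t,a)+w^N(t,b)+O+\ell^2/8.$$
Since $\kappa\le1$ and $\kappa\ell\le\delta$, these two inequalities yield $O\le w^N(t,a)+w^N(t,b)+C\delta\ell$.

Periodicity removes the restriction to $[0,2]$. Finally, $|B(t,a)-B(t,b)|-w^N(t,a)-w^N(t,b)$ is convex in $(a,b)$ on each product of lattice cells. This extends the bound to non-lattice points. ∎

## 5. Proof of Theorem 1

**Lemma 7.** Let $f^1,f^2$ have a common period, and suppose that both $w^i=\Gamma f^i$ are nondecreasing in time. Put $\Phi=f^1-f^2$ and $g=w^1-w^2-\Phi$. Suppose that:

1. $|\Phi(t,a)-\Phi(s,a)|\le L|t-s|^{2/3}+\kappa$ for all $s,t,a$;
2. $g(t,a)-g(t,b)\le L|a-b|+\kappa$ whenever $w^1(t,a)=0=w^2(t,b)$.

Then $|g(t,a)-g(t,b)|\le C_TL|a-b|+2\kappa$ for all $t\le T$ and all $a,b$.

*Proof.* By (O2), $g$ is subcaloric in $\{w^1>0\}$ and supercaloric in $\{w^2>0\}$. To bound $g(t,a)-g(t,b)$ from above, run $(t-s,a+\beta_s)$ and $(t-s,b+\beta_s)$ with the same $\beta$. Stop when the first hits $\{w^1=0\}$ or the second hits $\{w^2=0\}$. This happens by time $t$. By optional stopping, it suffices to treat the cases $w^1(t,a)=0$ and $w^2(t,b)=0$. They are symmetric, so assume $w^1(t,a)=0$.

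Now move only the second point. Let $\tau$ be the first time that $b+\beta_s=a$ or $w^2(t-s,b+\beta_s)=0$. Then
$$g(t,a)-g(t,b)\le E\big[g(t,a)-g(t-\tau,a)\big]+E\big[g(t-\tau,a)-g(t-\tau,b+\beta_\tau)\big].$$
On $[0,t]\times\{a\}$, the function $w^1$ vanishes and $w^2$ is nondecreasing. So the first bracket is at most $L\tau^{2/3}+\kappa$. By hypothesis 2, the second is at most $L|a-b-\beta_\tau|+\kappa$.

The martingale $a-b-\beta_s$ does not change sign before $\tau$, so $E|a-b-\beta_\tau|=|a-b|$. Also $P(\tau>s)\le|a-b|/\sqrt s$, which gives $E\tau^{2/3}\le4T^{1/6}|a-b|$. ∎

*Proof of Theorem 1.* The discrepancy is at most $1$, so we may assume $1\le\lambda\le\sqrt N$. Work on the event of Lemma 6. Let $\bar\rho$ solve (1) with initial profile $\rho_0^N$, and let $\bar F,\bar\chi,\bar w=\Gamma f_0^N$ be the associated functions.

Apply Lemma 7 with $w^1=w^N$, $w^2=\bar w$, $\Phi=y+r$, $L=C\delta$ and $\kappa=C\delta/N$. Hypothesis 1 follows from Lemmas 5 and 6(ii). For hypothesis 2, periodicity lets us assume $|a-b|\le m_N/2$. If $w^N(t,a)=0=\bar w(t,b)$, then (7) gives
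$$g(t,a)-g(t,b)\le-w^N(t,b)+|B(t,a)-B(t,b)|+\|Z\|_\infty|a-b|+2\|r\|_\infty .$$
By Lemma 6(i) and (iii), this is at most $C\delta(|a-b|+1/N)$.

By (6), (7) and Lemma 4(b), we have $\bar\chi-\chi^N=Z+\partial_a(g+r)$. Lemma 7 therefore gives
$$\Big|N\int_a^{a+1/N}(\chi^N-\bar\chi)(t,b)\,db\Big|\le C\delta\quad\text{for all }t,a.$$
Both functions are increasing, and $\partial_a\bar\chi\ge1$. Hence $\bar\chi(t,a-C\delta)\le\chi^N(t,a)\le\bar\chi(t,a+C\delta)$. Inverting,
$$\sup_{t\le T,\ x\in\mathbb R}|F^N-\bar F|(t,x)\le C\delta.\tag{10}$$
So $\|\rho^N_t-\bar\rho_t\|_*\le C\delta$. Lemma 4(a) gives $\|\bar\rho_t-\rho_t\|_*\le\|\rho^N_0-\rho_0\|_*$. Rescaling $\lambda$ finishes the proof. ∎

## 6. Proof of Theorem 2

By Skorokhod representation and conditioning, we may assume that the initial configurations are deterministic and that $G^N\to G$ uniformly on $[0,1]$. Put
$$\zeta^N=\sqrt N(h^N-h)=\sqrt N(\chi-\chi^N).$$
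Lemma 4(a) and the normalisation of $F$ give $|\bar F-F|(t,x)\le C(1+|x|)/\sqrt N$. Together with (10) and the lower bound on $\rho$, this shows that
$$\sup_{t\le T,\ a\in\mathbb R}\frac{|\zeta^N(t,a)|}{1+|a|}\quad\text{is tight.}\tag{11}$$
Moreover, $\int_{\chi_0^N(a)}^{\chi_0(a)}\rho_0=G^N(\chi_0^N(a))/\sqrt N$. By Lebesgue differentiation, $\zeta_0^N\to\zeta_0$ a.e. This convergence is locally uniform if $\rho_0$ is continuous. Finally, Lemmas 5 and 6 and (O1) show that $w^N\to w$ locally uniformly, in probability.

**Step 1: the quadratic variation.** We claim that, vaguely in probability,
$$\frac1N\sum_k(\sigma_k-\sigma_{k-1})^2\,\delta_{k/N}(da)\,dt\ \longrightarrow\ 2u(1-u)\,da\,dt.\tag{12}$$
Since $w^N\to w$, the analogous measure with weights $\sigma_k$ converges to $u\,da\,dt$, which is carried by $D$. It remains to show that the weights $\sigma_k\sigma_{k+1}$ give $u^2\,da\,dt$. As $\sigma_k\sigma_{k+1}\le\sigma_k$, it suffices to test against $\phi\in C_c^\infty(D\cap\{t<T\})$.

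With probability tending to one, $w^N>0$ near the support of $\phi$. There are then no traps there, so the generator acts on $\sigma$ as simple exclusion.

Let $\ell=\lfloor N^{2/3}\rfloor$. Define $\psi$ on the positive integers by $\psi(j+1)-\psi(j)=-(1-j/\ell)^+$ and $\psi(\ell)=0$. Its discrete Neumann Laplacian is $\ell^{-1}1_{j\le\ell}-1_{j=1}$. Set
$$Q=N^{-3}\sum_k\sum_{j\ge1}\phi(t,k/N)\,\psi(j)\,\sigma_k\sigma_{k+j}.$$
Both $Q$ and its explicit time derivative are $O(\ell^2/N^2)$. Its jumps are $O(\ell^2/N^3)$, so its martingale part has variance $O(\ell^4/N^3)\to0$. In the absence of traps, its drift is obtained by applying the two-particle exclusion generator to the coefficients, and equals
$$\frac2N\sum_k\phi(t,k/N)\,\sigma_k\Big(\frac1\ell\sum_{j=1}^\ell\sigma_{k+j}-\sigma_{k+1}\Big)+O(\ell/N).$$
Hence the time integral of this expression tends to zero.

In the absence of traps, the block average is a difference quotient of $h^N$ over a length $\ell/N\gg N^{-1/2}$. By (11) and Lemma 4(d), it equals $u(t,k/N)+o(1)$, uniformly. This proves (12).

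**Step 2: the noise.** By (12) and the martingale central limit theorem, $\sqrt NI(\phi)\Rightarrow\mathsf I(\phi)$ for continuous compactly supported $\phi$. The bound
$$N\,\mathbb E I(\phi)^2\le\|\phi\|^2\le C\|(1+|b|)\phi\|_{L^2}^2$$
extends this to linear combinations of the kernels (2). With the equicontinuity in Lemma 6, we obtain $\sqrt N(B,y,Z)\Rightarrow(\mathsf B,\mathsf y,\mathsf Z)$ locally uniformly, with continuous limits.

Pass to a subsequence of an arbitrary subsequence, and use Skorokhod representation. We may then assume that this convergence is almost sure. We may also assume that the tight constants in (11) and Lemma 6(ii) are almost surely bounded. From now on we argue pathwise, and constants may be random.

**Step 3: the odometer.** Put
$$f^N=q_t*\zeta_0^N+\sqrt N(y+r),\qquad v^N=\sqrt N(w^N-w),\qquad g^N=v^N-f^N.$$
Then $w^N=\Gamma(f_0+f^N/\sqrt N)$. Also $f^N\to f$ locally uniformly, with a uniform linear growth bound. By (O1), $v^N\to v$ pointwise.

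We show that the convergence is locally uniform. By (6) and (7),
$$\zeta^N=P_t\zeta_0^N+\sqrt NZ+\partial_a\big(g^N+\sqrt Nr\big).\tag{13}$$
With (11), this gives
$$|g^N(t,a)-g^N(t,b)|\le C(1+|a|+|b|)(|a-b|+1/N).\tag{14}$$
For $t'<t$, run $\omega$ from $(t,a)$, and let $\tau$ be the minimum of $t-t'$ and the hitting time of $\{w^N=0\}$. As in Lemma 7, subcaloricity and monotonicity in time give
$$g^N(t,a)\le Eg^N(\omega_\tau)\le Eg^N(t',a+\beta_\tau)+E\big|f^N(\omega_\tau)-f^N(t',a+\beta_\tau)\big|.$$
By (14) and Lemma 6(ii), the right side is at most $g^N(t',a)+C(1+|a|)(\sqrt{t-t'}+1/N)$. Stopping on $\{w=0\}$ instead gives the matching lower bound. So $g^N$ is asymptotically equicontinuous, and $v^N\to v$ locally uniformly.

**Step 4: parts (a) and (b).** By (6), $\zeta^N=\zeta_0^N+\partial_a(v^N+\sqrt NB)$. Thus $\zeta^N$ is locally bounded, and its primitives converge locally uniformly to those of $\zeta$. Part (a) follows by first-order expansion of
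$$\int_{\mathbb T}\varphi\rho_t^N=\int_0^{m_N}\varphi\big(\chi-\zeta^N/\sqrt N\big)\,da,$$
since $\sqrt N(m_N-m)\to G(1)$.

Near a compact subset of $D$, the function $g^N$ is eventually caloric, so its derivatives converge. There are no traps there, so $\zeta^N$ oscillates by $O(N^{-1/2})$ on intervals of length $1/N$. Averaging (13) over such intervals proves (b), with
$$\zeta=P_t\zeta_0+\mathsf Z+\partial_a(v-f).\tag{15}$$

**Step 5: formula (3).** Suppose that $\{\rho_0=1/2\}$ is null, so $h_0'\ne0$ a.e. The function $\mu=\mathcal L(w-f_0)=u-\partial_ah$ is bounded and nonnegative. It vanishes on $D$. On $\{w=0\}$ it equals $-h_0'$ a.e., so it is positive a.e. there. Put
$$R_s=w(\omega_s)+\int_0^s\mu(\omega_{s'})\,ds'.$$
Optional stopping gives
$$\frac{\Gamma(f_0+\varepsilon f)-w}{\varepsilon}(t,a)=\sup_{\tau\le t}E\Big[f(t,a)-f(\omega_\tau)-\frac{R_\tau}\varepsilon\Big].$$
We claim that $\tau_D$ is a.s. the only zero of the continuous nonnegative process $R$. Near-maximisers satisfy $ER_\tau\to0$, so they then converge to $\tau_D$ in probability, and (3) follows.

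Clearly $R>0$ before $\tau_D$. Suppose that $w(t',b)=0$ and $0<t''<t'$. We first show that $\{w(t'',\cdot)=0\}$ has positive measure in every open interval $J\ni b$. Otherwise $\mu=0$ a.e. on $(t'',t')\times J$. Then $u$ is caloric there. It is positive a.e. by Lemma 4(d), hence positive everywhere by the strong maximum principle. This contradicts $w(t',b)=0$.

Now start $\omega$ from $(t',b)$ and fix $s\in(0,t')$. For some $s'\in(0,s)$, Brownian motion accumulates positive local time during $[s',s]$ at $b$, and hence at all nearby levels. By the occupation formula, it spends positive time during $[s',s]$ in $\{w(t'-s',\cdot)=0\}$. By monotonicity of $w$, it follows that $\int_0^s\mu(\omega)>0$ a.s. The strong Markov property at $\tau_D$ proves the claim. ∎

## 7. Proof of Theorem 3

We keep the pathwise setting of Section 6.

**Step 1: the macroscopic fronts.** Put $a_*=F_0(x_*)$. The function $h_0'$ is continuous, negative on $(0,a_*)$ and positive on $(a_*,m)$. By (4), $w(t,\cdot)>0$ on $(a_*,m)$ for $t>0$.

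Since $\partial_aw=h-h_0$ is Lipschitz in $a$, it vanishes at every zero of $w$. Hopf's lemma, applied to $u$ on $(a_*,m)$, then excludes zeros at $a_*$ and $m$.

If $w(t,\cdot)$ vanishes at two points of $(0,a_*)$, it vanishes between them. Indeed, the optimal path stops before leaving that interval, on which $U_0$ is concave. So the zero set in $[0,m]$ is either empty or an interval $[\alpha_-(t),\alpha_+(t)]\subset(0,a_*)$, which shrinks with $t$.

Let $t_*$ be the supremum of the times at which this interval has positive length. We have $t_*>0$, because $h(t,\cdot)$ increases in $D$ and converges to $h_0$ as $t\to0$. With $\gamma_\pm=\chi_0(\alpha_\pm)$, we have $\rho_t=\rho_0$ on $[\gamma_-,\gamma_+]$ and $\rho_t>1/2$ elsewhere.

Fix $[t_0,t_1]\subset(0,t_*)$ and $T>t_1$. Choose $z_0,c>0$ such that $h_0'\le-c$ within distance $2z_0$ of $[\alpha_-(t_0),\alpha_+(t_0)]$. We treat $\alpha=\alpha_-$; the other front is symmetric.

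In $D$ we have $\partial_a^2w=u-h_0'$. So for $d=\alpha(t)-a\in[0,\alpha(t)-\alpha(t_0)+z_0]$,
$$h(t,a)-h_0(a)\le-cd,\qquad cd^2/2\le w(t,a)\le Cd^2.\tag{16}$$
For $t<t'$ and $d=\alpha(t')-\alpha(t)$, Lemma 4(c) gives
$$cd^2/2\le w(t',\alpha(t))\le(t'-t)d/\sqrt{t_0}.$$
Thus $\alpha$ is Lipschitz. Lemma 4(c) also gives $0\le\partial_ah=u\le C(\alpha(t)-a)$ to the left of the front.

**Step 2: locating the first trap.** We claim that for some $L$, all large $N$ and all $t\in[t_0,t_1]$:

- all traps lie within $L/\sqrt N$ of $[\alpha_-(t),\alpha_+(t)]$, modulo the period;
- there is a trap in $[\alpha(t),\alpha(t)+L/\sqrt N]$.

At distance more than $z_0$ from the frozen interval, $w$ is bounded below. So $w^N>0$ there, and there are no traps.

If $k/N$ is a trap at time $t$, then particle $k+1$ has never moved right. Thus $h^N(t,\frac{k+1}N)\ge h_0^N(\frac{k+1}N)$. For traps just left of the front, (11) and (16) then force $\alpha(t)-k/N\le L/\sqrt N$.

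Finally, $h^N(t,\cdot)$ is nondecreasing along the lattice points of a trap-free interval. To the right of $\alpha(t)$, however, $h=h_0$ has slope at most $-c$. With (11), this proves the second assertion.

Let $S(t)$ be the first trap to the right of $\alpha(t_0)-z_0$. It is nondecreasing in $t$, and
$$\Delta_N(t)=\sqrt N\big(S(t)-\alpha(t)\big)\quad\text{satisfies}\quad|\Delta_N|\le L.$$

**Step 3: convergence up to the boundary.** Put $b_N(t)=\alpha(t)-2L/\sqrt N$ and
$$\Psi(t,z)=N\int_0^{1/N}g^N\big(t,b_N(t)-z-z'\big)\,dz',\qquad 0\le z\le z_0.$$
The points involved lie in $D$ and away from all traps, so $g^N$ is caloric near them. Hence
$$\partial_t\Psi-\partial_z^2\Psi=-\alpha'\,\partial_z\Psi .$$
By (14), the right side is bounded uniformly in $N$.

For $t<t'$, choose a trap $b\in[\alpha(t'),\alpha(t')+L/\sqrt N]$ at time $t'$. Both $w$ and $w^N$ vanish on $[0,t']\times\{b\}$, so $g^N=-f^N$ there. Lemma 6(ii), (14) and the Lipschitz continuity of $\alpha$ give
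$$|\Psi(t,0)-\Psi(t',0)|\le C\big(|t-t'|^{2/3}+N^{-1/2}\big).$$
Therefore $\Psi(\cdot,0)=\phi_1+\phi_2$, where $\phi_1(t)=\inf_s\big(\Psi(s,0)+C|t-s|^{2/3}\big)$ is bounded in $C^{2/3}$, and $|\phi_2|\le CN^{-1/2}$. Extend both by constants before $t_0$.

Decompose $\Psi=\Psi_1+\Psi_2+\Psi_3+\Psi_4$ as follows.

- For $i=1,2$, $\Psi_i(t,z)=-2\int_0^\infty p_s'(z)\phi_i(t-s)\,ds$ is the half-line solution with boundary data $\phi_i$.
- $\Psi_3$ is the heat potential, from time $t_0$, of the odd extension of the bounded source $-\alpha'\partial_z\Psi\,1_{z<z_0}$.
- The remainder $\Psi_4$ is bounded and caloric, and vanishes at $z=0$. It extends by odd reflection.

Fix $t_0'\in(t_0,t_1)$. On $[t_0',t_1]\times[0,z_0/2]$, the derivatives $\partial_z\Psi_3$ and $\partial_z\Psi_4$ are bounded and equicontinuous, uniformly in $N$. The same holds for
$$\partial_z\Psi_1=-2\int_0^\infty p_s''(z)\big(\phi_1(t-s)-\phi_1(t)\big)\,ds,$$
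because the integrand is dominated by $Cs^{-3/2}\min(s^{2/3},1)$. Finally, $|\partial_z\Psi_2|\le C/(z\sqrt N)$.

For fixed $z>0$, $\partial_z\Psi$ converges to $-\partial_a(v-f)(t,\alpha(t)-z)$. The equicontinuous part therefore converges uniformly up to $z=0$. By (15), $\zeta$ has a continuous boundary value $\zeta_-(t)$. Averaging (13) over intervals of length $1/N$ as before, we obtain, for every $A>2L$,
$$\limsup_{N\to\infty}\ \sup_{t\in[t_0',t_1]}\big|\zeta^N\big(t,\alpha(t)-A/\sqrt N\big)-\zeta_-(t)\big|\le\frac C{A-2L}.\tag{17}$$

**Step 4: the position of the front.** All initial gaps are $o(\sqrt N)$, because $G^N$ converges uniformly to a continuous function and $\rho_0$ is bounded below. If $S(t)=k/N$, then $X_k(0)\le X_k(t)<X_{k+1}(0)$. So, uniformly in $t$,
$$h^N(t,S)=h_0^N(S)+o(N^{-1/2})=h_0(\alpha)+N^{-1/2}\big(h_0'(\alpha)\Delta_N+\zeta_0(\alpha)+o(1)\big).\tag{18}$$

Put $a_N=\alpha(t)-A/\sqrt N$. By Step 1, $h(t,a_N)=h_0(\alpha)+O(1/N)$. Let $n_N(t)$ be the number of $k$ with $\sigma_k(t)=1$ and $|k/N-\alpha(t)|\le A/\sqrt N$. There are no traps in $[a_N,S)$, so
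$$|h^N(t,S)-h^N(t,a_N)|\le(n_N(t)+1)/N.$$
Combining this with (17) and (18),
$$\big|h_0'(\alpha)\Delta_N(t)+\zeta_0(\alpha)-\zeta_-(t)\big|\le\frac{n_N(t)}{\sqrt N}+\frac C{A-2L}+o(1).\tag{19}$$

We remove $n_N$ by averaging in time. The function $v^N$ vanishes at the trap found in Step 2, so $v(t,\alpha(t))=0$. By (16) and the uniform convergence of $v^N$, we have $w^N=w+v^N/\sqrt N=o(N^{-1/2})$ within distance $O(N^{-1/2})$ of the front.

Fix $\varepsilon>0$. Over a time interval of length $\varepsilon/\sqrt N$, the integral of $n_N$ is bounded by a sum of $O(\sqrt N)$ such values of $w^N$. It is therefore $o(1)$, uniformly over the interval chosen. So every such interval contains a time at which $n_N=o(\sqrt N)$.

Choose such times $t^-\le t\le t^+$ within $\varepsilon/\sqrt N$ of $t$. Since $S$ is monotone and $\alpha$ is Lipschitz,
$$\Delta_N(t^-)-C\varepsilon\le\Delta_N(t)\le\Delta_N(t^+)+C\varepsilon.$$
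Apply (19) at $t^\pm$. Let $N\to\infty$, then $\varepsilon\to0$ and $A\to\infty$. This gives, locally uniformly on $(t_0',t_1)$,
$$\Delta_N\longrightarrow\frac{\zeta_--\zeta_0(\alpha)}{h_0'(\alpha)}.$$

To return to physical space, write $\gamma=\gamma_-(t)$. We have $\gamma_-^N=\chi_0^N(S)+o(N^{-1/2})$, and so
$$\sqrt N(\gamma_-^N-\gamma)=\frac{\Delta_N}{\rho_0(\gamma)}-\zeta_0(\alpha)+o(1).$$
Substituting $h_0'(\alpha)=2-1/\rho_0(\gamma)$ and $\zeta_0(\alpha)=G(\gamma)/\rho_0(\gamma)$ gives the stated limit. For Bernoulli data it is centred Gaussian, by (3).

**Step 5: positive variance.** Take Bernoulli data with $\rho_0\in C^1$ and $\rho_0<1$, and fix $t\in(0,t_*)$. Choose a smooth $m$-periodic $\psi$ that vanishes on $[0,\alpha_-(t)]$, is nondecreasing on $[\alpha_+(t)-m,0]$, and is nonconstant on $(a_*-m,0)$.

Adding $\rho_0\cdot(\psi\circ F_0)$ to $G$ is a Cameron–Martin shift. It adds $\psi$ to $\zeta_0$. By (3), it adds to $v$ the function
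$$\tilde v=E\int_0^{\tau_D}\psi'(a+\beta_s)\,ds .$$
Up to time $t$, this function is positive and supercaloric in $D$, and it vanishes on the front. Since $\alpha$ is Lipschitz, Hopf's lemma applies in the region to the left of the line $s\mapsto\alpha(t)-C(t-s)$. It gives $\partial_a\tilde v(t,\alpha(t)-)<0$.

The shift thus changes the limit of $\sqrt N(\gamma^N_-(t)-\gamma_-(t))$ by a nonzero constant. The shifted law of $G$ is equivalent to the original one, so this limit cannot be almost surely constant. Reflection gives the same conclusion for $\gamma_+$. ∎

## References

[AC] J. Ayre, P. Chleboun, *Mixing times for the facilitated exclusion process*, arXiv:2402.18999.

[BEKL] O. Blondel, C. Erignoux, S. Kim, S. Lee, *Sharp freezing time estimates for the subcritical facilitated exclusion process*, arXiv:2606.15233.

[BES] O. Blondel, C. Erignoux, M. Simon, *Stefan problem for a nonergodic facilitated exclusion process*, Probab. Math. Phys. 2 (2021), 127–178.

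[BESS] O. Blondel, C. Erignoux, M. Sasada, M. Simon, *Hydrodynamic limit for a facilitated exclusion process*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020), 667–714.

[BFH] T. Blore, D. G. M. Flynn, B. Hambly, *Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations*, arXiv:2611.17200.

[D] G. Duvaut, *Résolution d'un problème de Stefan*, C. R. Acad. Sci. Paris 276 (1973).

[DES] H. Da Cunha, C. Erignoux, M. Simon, *Hydrodynamic limit for an open facilitated exclusion process with slow and fast boundaries*, Comm. Math. Phys. 407 (2026), 50.

[EM] C. Erignoux, B. Massoulié, *Cutoff for the transience and mixing time of a SSEP with traps and consequences on the FEP*, arXiv:2403.20010.

[ESZ] C. Erignoux, M. Simon, L. Zhao, *Mapping hydrodynamics for the facilitated exclusion and zero-range processes*, arXiv:2202.04469.

[EZ] C. Erignoux, L. Zhao, *Stationary fluctuations for the facilitated exclusion process*, arXiv:2305.13853.

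[JM] M. Jara, O. Menezes, *Non-equilibrium fluctuations of interacting particle systems*, arXiv:1810.09526.

[LP] L. Levine, Y. Peres, *Scaling limits for internal aggregation models with multiple sources*, J. Anal. Math. 111 (2010).

[LS] C. Landim, S. Sethuraman, *Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$*, arXiv:2609.37897.

[M] F. Mignot, *Contrôle dans les inéquations variationelles elliptiques*, J. Funct. Anal. 22 (1976).

[MMM] D. Marahrens, A. Menegaki, C. Mouhot, *A consistency-stability approach to scaling limits of zero-range processes*, arXiv:2412.16714.

[NP] D. Nualart, É. Pardoux, *White noise driven quasilinear SPDEs with reflection*, Probab. Theory Related Fields 93 (1992).

[PS] G. Peskir, A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.

[U] K. Uchiyama, *Scaling limits of interacting diffusions with arbitrary initial distributions*, Probab. Theory Related Fields 99 (1994), 97–110.
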